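\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

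\title{Conformal embeddings and the sine law for adjoint QCD$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18M20, 17B37, 81T45}

\begin{document}

\begin{abstract}
In this paper we compute the fermion condensate on every simple object of the fusion category coming from the conformal embedding $\mathcal{V}(\g,h^\vee)\subset\mathcal{V}(\mathfrak{so}_{\dim\g},1)$, for every simple Lie algebra $\g$. These objects describe the vacua of two-dimensional QCD with a massless adjoint fermion. The condensates are the signed sums of a single vector indexed by the Dynkin diagram, which in types $A$, $D$ and $E$ is the Perron--Frobenius eigenvector. For $\mathfrak{sl}_N$ this proves the sine law for string tensions conjectured by Komargodski, Ohmori, Roumpedakis and Seifnashri, in the categorical form in which they verified it for $N\leq 5$. We also settle the categorical form of their partial confinement conjecture for one sign of the quartic coupling, and show that for the other sign the first-order tensions all vanish when $N\geq 7$ is odd. The proof evaluates the two-color skein theory of Edie-Michell and Snyder against a spinor module, where it reduces to one linear relation on the zero weight space of the square of the adjoint module.
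\end{abstract}
\maketitle

\section{Introduction}

Fusion categories appear in two-dimensional quantum field theory as generalized symmetries. When the theory has a mass gap, its vacua are the simple objects of a module category, and ratios of vacuum expectation values are given by characters of a fusion ring. Questions about confinement then become questions about tensor categories. A much studied example is \emph{adjoint QCD$_2$}, the gauge theory of one Majorana fermion in the adjoint representation of a simple Lie algebra $\g$. The relevant categories come from the conformal embedding
\begin{equation}\label{eq:emb}
\mathcal{V}(\g,h^\vee)\subset\mathcal{V}(\mathfrak{so}_{\dim\g},1),
\end{equation}
where $h^\vee$ is the dual Coxeter number.

This embedding gives an \'etale algebra $A$ in the modular category $\cC$ of $\g$ at level $h^\vee$. Komargodski, Ohmori, Roumpedakis and Seifnashri \cite{KORS} describe the vacua of the bosonized massless theory by the simple objects of the module category $\cC_A$. This category is graded by the weight lattice modulo the root lattice, which for $\mathfrak{sl}_N$ is the $N$-ality $k\in\mathbb{Z}/N$. A small perturbation splits the energies of the vacua, and the string tension $T_k$ is the lowest energy in degree $k$, measured from the true vacuum. They worked out $\mathfrak{sl}_N$ for $N\leq5$ and made two conjectures for all $N$:
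\begin{itemize}
\item (Sine law) For a small fermion mass, $T_k$ is proportional to $\sin(\pi k/N)$.
\item (Partial confinement) A quartic interaction which breaks the non-invertible symmetry confines every $N$-ality other than $0$ and $N/2$.
\end{itemize}
The first formula is familiar from four-dimensional supersymmetric gauge theory \cite{DS}, and the second agrees with the anomaly analysis of \cite{CJTU}. The predicted condensates for $\mathfrak{sl}_4$ were recently confirmed on the lattice \cite{DGPS}. We know of no earlier proof of either conjecture for general $N$. The difficulty is that $\cC_A$ has $3\cdot 2^{N-2}$ simple objects, and the embedding does not directly give their fusion rules.

The structure of $\cC_A$ has been studied by skein theory. Edie-Michell and Snyder \cite{ES} gave a presentation for $\g=\mathfrak{sl}_N$. They draw free modules as black strands, draw the invertible local module $g$ as a red strand, and join the two colors by a vertex. From this presentation Edie-Michell and Wenzl \cite{EW} obtained the simple objects, their dimensions and the fusion graph in type $A$, and Bergquist \cite{Ber} has given presentations in types $B$, $C$ and $D$. We use the two-color idea of \cite{ES}, but none of these presentations, and so we can include the exceptional types.

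Our starting point is that a black strand can pass over any morphism of $\cC_A$, while the red strand can pass under any morphism. The vertex lets us compare the two crossings, and their ratio on a simple object is its condensate. This is a diagram with only two vertices. We evaluate all such diagrams against a spinor module, which as an object of $\cC$ is a multiple of $V_\rho$. The result is a linear functional on a subspace of the zero weight space of $V_\theta\otimes V_\theta$, where $V_\theta$ is the adjoint module. Because the red strand is a fermion, this functional changes sign under the $R$-matrix. Triangularity of the $R$-matrix then forces it to depend only on the zero weights and the simple roots, and its values there satisfy an eigenvector equation on the Dynkin diagram.

To state the results, let $r$ be the rank of $\g$, let $P\supset Q$ be the weight and root lattices, and let $\omega_i$ be the fundamental weights. Write $\cF:\cC\to\cC_A$ for the free module functor and $S$ for the $S$-matrix of $\cC$. By Lemma~\ref{lem:chars}, for each simple summand $V_\lambda$ of $A\oplus g$ there is exactly one ring homomorphism $\chi_\lambda:K(\cC_A)\to\mathbb{C}$ with
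\begin{equation}\label{eq:chi}
\chi_\lambda(g)=1,\qquad \chi_\lambda(\cF(V_\mu))=S_{\mu\lambda}/S_{0\lambda}\quad\text{for all }\mu .
\end{equation}
One of these summands is $V_\theta$, which corresponds to the mass operator.

\begin{defn}\label{def:tension}
For a simple object $M$ of $\cC_A$, put $\ep_\lambda(M)=\chi_\lambda(M)/\qdim M$. The \emph{condensate} of $M$ is $\ep(M)=\ep_\theta(M)$. The \emph{tension} of $\zeta\in P/Q$ is
\[T(\zeta)=\min\{1-\ep(M): M\text{ simple},\ \deg M=\zeta\}.\]
\end{defn}

Let $d_i$ be the squared length of the simple root $\alpha_i$ divided by that of a shortest root, and let $D=\max d_i$. Write $j\sim i$ for adjacent nodes of the Dynkin diagram.

\begin{defn}\label{def:mass}
A node $i$ is \emph{ordinary} if $d_i\leq d_j$ for all $j\sim i$. The \emph{masses} $m_1,\dots,m_r$ are the unique solution of $\sum_i m_i=2$ and
\begin{equation}\label{eq:mass}
2\cos\left(\frac{\pi d_i}{Dh^\vee}\right)m_i=\sum_{j\sim i}m_j\qquad\text{for every ordinary node }i.
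\end{equation}
\end{defn}

The masses exist and are positive (Lemma~\ref{lem:masses}). In types $A$, $D$ and $E$ they form the Perron--Frobenius eigenvector of the Dynkin diagram. Up to scale they are then the masses of affine Toda theory \cite{BCDS,Fre}, and for $E_8$ they are Zamolodchikov's eight masses \cite{Zam}. Our main theorem gives all of the condensates.

\begin{thm}\label{thm:main}
Let $\g$ be a simple Lie algebra. The orbits of $g\otimes-$ on the simple objects of $\cC_A$ can be labeled by the subsets $I\subseteq\{1,\dots,r\}$ so that every $M$ in the orbit labeled by $I$ satisfies
\[\deg M=\sum_{i\in I}\omega_i+Q\qquad\text{and}\qquad \ep(M)=1-\sum_{i\in I}m_i .\]
\end{thm}

The second theorem is the sine law, together with its analogue in every type. Recall that each non-zero class in $P/Q$ contains exactly one minuscule fundamental weight.

\begin{thm}\label{thm:sine}
If $\omega_i$ is minuscule, then $T(\omega_i+Q)=m_i$. In particular, for $\g=\mathfrak{sl}_N$ with any $N\geq2$,
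\[T_k=2\tan\left(\frac{\pi}{2N}\right)\sin\left(\frac{\pi k}{N}\right),\qquad 0\leq k<N.\]
\end{thm}

For $\g\neq\mathfrak{sl}_2$, the quartic operator corresponds to the summand of $A$ with highest weight $\nu=2\theta-\alpha_i$, where $(\theta,\alpha_i)\neq0$. This weight is unique, except in type $A$, where there are two and they are dual.

\begin{defn}\label{def:quartic}
The \emph{quartic condensate} of a simple object $M$ is $\kappa(M)=\operatorname{Re}\ep_\nu(M)$, and the \emph{quartic tension} is $T'(\zeta)=\min\{1-\kappa(M):\deg M=\zeta\}$. A \emph{line} is a simple $A$-$A$ bimodule $L$ in $\cC$. It \emph{preserves} $\kappa$ if $\kappa(M')=\kappa(M)$ whenever $M'$ is a simple summand of $L\otimes_AM$ with $M$ simple.
\end{defn}

The lines are the non-invertible symmetries of \cite{KORS}. A line can only survive the quartic deformation if it preserves $\kappa$.

\begin{thm}\label{thm:partial}
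Let $\g\neq\mathfrak{sl}_2$ and $\delta=\qdim V_\theta$.
\begin{enumerate}[(a)]
\item Every line which preserves $\kappa$ has degree $0$ or $\rho+Q$.
\item We have $T'(\zeta)=\frac{\delta}{\delta-1}\,\tau(2-\tau)$, where $\tau=\min\{T(\zeta),T(\rho-\zeta)\}$. In particular $T'(\zeta)>0$ unless $\zeta$ is $0$ or $\rho+Q$.
\item If $\g=\mathfrak{sl}_N$ with $N\geq7$ odd, then $\kappa$ attains its minimum in every degree.
\end{enumerate}
\end{thm}

For $\mathfrak{sl}_N$ the class of $\rho$ is $N/2$ when $N$ is even and $0$ when $N$ is odd. So (a) says that no surviving line can force any other tension to vanish. Part (b) is partial confinement for the sign of the coupling which favors large $\kappa$. Part (c) shows that the choice of sign matters: for the opposite sign and odd $N\geq 7$, no string has any tension at first order.

\begin{remark}
These are theorems about $\cC_A$. Their translation to gauge theory is that of \cite{KORS}: one assumes that the infrared theory is the coset of \eqref{eq:emb}, and works to first order in the perturbation. We do not prove this assumption, and we make no claim about higher orders.
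\end{remark}

\begin{question}
Every compact symmetric space gives a conformal embedding into an orthogonal algebra at level one, and \eqref{eq:emb} is the case of a group. Is there a formula like Theorem~\ref{thm:main} in general? Our argument uses that the spinor modules are isotypic, which usually fails.
\end{question}

The rest of the paper is arranged as follows.

In Section~\ref{sec:prelim} we fix conventions for quantum groups, prove two elementary lemmas about $V_\rho$ and $V_\theta$, and recall how the center of a fusion category produces characters.

In Section~\ref{sec:con} we collect the branching rules of \eqref{eq:emb}, construct the characters $\chi_\lambda$, and attach a subset of the Dynkin diagram to each simple object.

In Section~\ref{sec:skein} we express the condensate in the two-color calculus, and turn it into a linear functional on $V_\theta\otimes V_\theta$.

In Section~\ref{sec:solve} we determine this functional and prove Theorem~\ref{thm:main}.

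In Section~\ref{sec:tension} we deduce Theorems~\ref{thm:sine} and~\ref{thm:partial}.

\section{Preliminaries}\label{sec:prelim}

Our references are \cite{EGNO} for tensor categories, \cite{Jan,Lus} for quantum groups, and \cite{Saw} for tilting modules.

\subsection{Quantum groups}

We number the nodes as in Bourbaki and normalize the form by $(\alpha_i,\alpha_i)=2d_i$. The highest root $\theta$ satisfies $(\theta,\theta+2\rho)=h^\vee(\theta,\theta)$. Put
\[q^x=\exp\left(\frac{\pi\mathbf{i}x}{2Dh^\vee}\right),\qquad q_i=q^{d_i},\qquad [n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}}.\]
As $h^\vee\geq2$, we have $[n]_i\neq0$ for $n=1,2,3$.

Let $U_q$ be Lusztig's divided power quantum group, with positive part $U_q^+$, Borel part $U_q^{\geq0}$, and coproduct
\[\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.\]
All modules are finite dimensional weight modules, and $Y[\mu]$ denotes a weight space. On vectors $x,y$ of weights $\mu,\mu'$ the braiding is
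\begin{equation}\label{eq:R}
c(x\otimes y)=q^{(\mu,\mu')}\,y\otimes x+\sum_i(q_i-q_i^{-1})\,q^{(\mu-\alpha_i,\mu'+\alpha_i)}\,E_iy\otimes F_ix+\cdots .
\end{equation}
Each omitted term raises the weight of $y$, and lowers the weight of $x$, by a sum of at least two simple roots.

Let $\cT$ be the category of tilting modules and $\cC$ its semisimplification. The braided tensor functor $\cT\to\cC$ is full, and we omit it from the notation. The category $\cC$ is modular. Its simple objects are the Weyl modules $V_\lambda$ with $\langle\lambda,\theta^\vee\rangle\leq h^\vee$, which are simple, tilting, and have the classical weight multiplicities. We abbreviate
\[V=V_\theta,\qquad R=V_\rho,\qquad \omega_I=\sum_{i\in I}\omega_i,\qquad W_I=V_{\omega_I}.\]
All of these weights lie in the above range, since $\langle\rho,\theta^\vee\rangle=h^\vee-1$.

\subsection{Expectation values}

Fix a highest weight vector $v\in R$.

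\begin{defn}
The \emph{expectation value} of a module map $\Phi:R\to Y\otimes R$ is the vector $\langle\Phi\rangle\in Y[0]$ such that $\langle\Phi\rangle\otimes v$ is the component of $\Phi(v)$ in $Y\otimes R[\rho]$.
\end{defn}

The name is taken from \cite{EV}. The next lemma is the quantum form of a result of \cite{PRV}.

\begin{lem}\label{lem:PRV}
The map $\Phi\mapsto\langle\Phi\rangle$ is an isomorphism from $\Hom(R,Y\otimes R)$ onto
\[\{y\in Y[0]:E_i^{(n)}y=0\text{ for all }i\text{ and all }n\geq2\}.\]
Moreover $\Phi(v)\in (U_q^+\langle\Phi\rangle)\otimes R$.
\end{lem}
\begin{proof}
The universal property of the Weyl module $R$, followed by duality, gives
\[\Hom(R,Y\otimes R)\cong\Hom_{U_q^{\geq0}}(\mathbb{C}_\rho,Y\otimes R)\cong\Hom_{U_q^{\geq0}}(\mathbb{C}_\rho\otimes R^*,Y).\]
Here $\Phi$ goes to the map $f\mapsto(1\otimes f)\Phi(v)$. Since $R$ is simple, $R^*$ is the Weyl module of lowest weight $-\rho$. As a $U_q^+$-module it is generated by its lowest weight vector, with the defining relations that $E_i^{(n)}$ kills this vector for $n\geq2$ \cite[14.4.11 and 23.3.8]{Lus}. So the last space is identified with the stated subspace by taking the image of the generator, and this image is $\langle\Phi\rangle$. The image of the whole map is $U_q^+\langle\Phi\rangle$, which is the second claim.
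\end{proof}

We apply this to $Y=V\otimes V$. Here $n\alpha_i$ is not a weight for $n\geq4$, and $[2]_i[3]_i\neq0$. Hence
\begin{equation}\label{eq:H}
\Hom(R,V\otimes V\otimes R)\cong H:=\{y\in(V\otimes V)[0]:E_i^2y=0\text{ for all }i\}.
\end{equation}
The space $H$ is stable under $c$. We also split $(V\otimes V)[0]=Y_+\oplus Y_0\oplus Y_-$, where
\[Y_0=V[0]\otimes V[0],\qquad Y_\pm=\bigoplus_{\beta>0}V[\pm\beta]\otimes V[\mp\beta],\]
and $\beta$ runs over the positive roots.

\subsection{The adjoint module}

Choose non-zero vectors $e_i\in V[\alpha_i]$, and put $h_i=F_ie_i$ and $f_i=F_ih_i/[2]_i$. Since $E_ie_i=0$, we have
\[E_ih_i=[2]_ie_i,\qquad E_if_i=h_i,\]
and $f_i$ spans $V[-\alpha_i]$. Define functionals $n_i$ on $V[0]$ by $E_ix=n_i(x)e_i$, and put $n_{ij}=n_i(h_j)$. Thus $n_{ii}=[2]_i$.

The module $V$ is self-dual. Let $\Omega\in V\otimes V$ be a non-zero invariant vector, let $\Omega_0$ be its component in $Y_0$, and let $w_i$ be the coefficient of $f_i\otimes e_i$ in $\Omega$.

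\begin{lem}\label{lem:adjoint}
Let $i\neq j$.
\begin{enumerate}[(a)]
\item If $i\not\sim j$, then $n_{ij}=0$.
\item If $i\sim j$ and $d_i\leq d_j$, then $n_{ij}n_{ji}=(q_j-q_j^{-1})/(q_i-q_i^{-1})$.
\item We have $w_jn_{ij}=w_in_{ji}$.
\end{enumerate}
\end{lem}
\begin{proof}
As $E_i$ commutes with $F_j$, we have $n_{ij}e_i=F_jE_ie_j$. If $i\not\sim j$ then $\alpha_i+\alpha_j$ is not a root, which gives (a).

For (b), the vectors $F_je_i$ and $F_ie_j$ vanish. So the commutation relations give $F_jE_je_i=e_i$ and $F_iE_ie_j=[d_j/d_i]_i\,e_j$. The space $V[\alpha_i+\alpha_j]$ is one dimensional, so $E_ie_j=aE_je_i$ for some scalar $a$. Applying $F_j$ gives $n_{ij}=a$, and applying $F_i$ gives $[d_j/d_i]_i=an_{ji}$.

For (c), let $w_i'$ be the coefficient of $e_i\otimes f_i$ in $\Omega$. The component of $E_j\Omega=0$ in $V[0]\otimes V[\alpha_j]$, and the component of $E_i\Omega=0$ in $V[\alpha_i]\otimes V[0]$, give
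\[(1\otimes n_j)\Omega_0=-w_jh_j,\qquad(n_i\otimes1)\Omega_0=-q_i^2w_i'h_i.\]
Computing $(n_i\otimes n_j)\Omega_0$ in both ways gives $w_jn_{ij}=q_i^2w_i'n_{ji}$. This also holds for $j=i$, where it says that $w_i=q_i^2w_i'$.
\end{proof}

\subsection{Characters from the center}

Let $\cD$ be a spherical fusion category. Take an object $X$ of the center $\cZ(\cD)$ with half-braiding $b_{X,-}$, and morphisms $u:\one\to X$ and $u':X\to\one$ in $\cD$. Then
\[\cO(X,u,u')_M=(1\otimes u')\circ b_{X,M}\circ(u\otimes1)\in\End(M)\]
is natural in $M$. The following is \cite[Theorem 2.13 and its proof]{Ost}.

\begin{thm}\label{thm:Ostrik}
The space $\Hom_\cD(\one,X)$ is a module over the semisimple algebra $K(\cD)\otimes\mathbb{C}$, with matrix coefficients $M\mapsto\tr\cO(X,u,u')_M$. As $X$ runs over the simple objects of $\cZ(\cD)$ for which this space is non-zero, every irreducible module occurs exactly once. If such a module is one dimensional with character $\chi$, then
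\[\sum_{M\text{ simple}}|\chi(M)|^2=\frac{\dim\cD}{\qdim X}.\]
\end{thm}

If $M$ also lies in the center, then naturality gives $1\otimes u'=(u'\otimes1)\circ b_{M,X}$. For simple $X$ it follows that $M$ acts on $\Hom_\cD(\one,X)$ by the scalar
\begin{equation}\label{eq:central}
\tr(b_{M,X}\circ b_{X,M})/\qdim X.
\end{equation}
We will also use the standard facts that a ring homomorphism $\chi:K(\cD)\to\mathbb{C}$ satisfies $\chi(M^*)=\overline{\chi(M)}$, and that $\sum_M\chi(M)\overline{\chi'(M)}=0$ when $\chi\neq\chi'$.

\section{Conformal Embeddings}\label{sec:con}

The category $\Rep\mathcal{V}(\g,h^\vee)$ is ribbon equivalent to $\cC$ \cite{KL,Lus94,Fin}. The embedding \eqref{eq:emb} therefore gives a connected \'etale algebra $A\in\cC$ with trivial twist \cite{KO,HKL}. The category $\cC_A$ is a spherical fusion category with positive dimensions, and $\cF$ is left adjoint to the forgetful functor.

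The subcategory $\cC_A^0$ of local modules is $\Rep\mathcal{V}(\mathfrak{so}_{\dim\g},1)$. Its simple objects are $\one$, the vector module $g$, and one or two spinor modules. The object $g$ has dimension $1$ and generates a copy of $\mathrm{SVec}$. Its double braiding with a spinor module is $-1$. Let $\Sigma$ be the direct sum of the spinor modules, so that $g\otimes\Sigma\cong\Sigma$.

For an abelian ideal $\mathfrak{a}$ of a fixed Borel subalgebra, let $\lambda(\mathfrak{a})$ be the sum of its roots. We need the following known results. The branching rules are in \cite{KP,KW,CKMP}. Part (b) is due to Kostant and Peterson \cite{Kos65,Kos98}.

\begin{thm}\label{thm:branch}
\leavevmode
\begin{enumerate}[(a)]
\item As objects of $\cC$, we have $A\cong\bigoplus_{\dim\mathfrak{a}\text{ even}}V_{\lambda(\mathfrak{a})}$ and $g\cong\bigoplus_{\dim\mathfrak{a}\text{ odd}}V_{\lambda(\mathfrak{a})}$.
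\item There are $2^r$ abelian ideals, and the weights $\lambda=\lambda(\mathfrak{a})$ are distinct. They satisfy $(\lambda,\lambda+2\rho)=(\theta,\theta+2\rho)\dim\mathfrak{a}$.
\item As an object of $\cC$, each spinor module is a direct sum of copies of $R=V_\rho$.
\end{enumerate}
\end{thm}

The only ideal of dimension one has weight $\theta$. The ideals of dimension two have the weights $2\theta-\alpha_i$ with $(\theta,\alpha_i)\neq0$, provided that $r\geq 2$. All weights of $A$ lie in $Q$, so $\cC_A$ and the category of bimodules inherit the $P/Q$-grading of $\cC$. The object $g$ has degree $0$.

By \cite[Corollary 3.30]{DMNO} there is a braided equivalence
\begin{equation}\label{eq:center}
\cZ(\cC_A)\simeq\cC\boxtimes(\cC_A^0)^{\mathrm{rev}},
\end{equation}
under which $W\boxtimes N$ has underlying object $N\otimes\cF(W)$.

\begin{lem}\label{lem:chars}
For each simple summand $V_\lambda$ of $A\oplus g$ there is a unique ring homomorphism $\chi_\lambda$ satisfying \eqref{eq:chi}. It is the character of $V_\lambda\boxtimes N$, where $N\in\{\one,g\}$ contains $V_\lambda$. There are exactly $2^r$ orbits of $g\otimes-$ on simple objects. The condensate is constant on each orbit, and equals $-1$ on the spinor modules.
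\end{lem}
\begin{proof}
Let $N$ be a simple local module. By \eqref{eq:central}, the object $g$ acts on $\Hom(\one,N\otimes\cF(V_\lambda))$ by $1$ if $N\in\{\one,g\}$, and by $-1$ otherwise. In the first case $N$ is self-dual, so the dimension of this space is the multiplicity of $V_\lambda$ in $N$. Theorems~\ref{thm:Ostrik} and~\ref{thm:branch} now show that the irreducible modules on which $g$ acts trivially are $2^r$ characters $\chi_\lambda$. Hence the quotient of $K(\cC_A)\otimes\mathbb{C}$ by the central element $g-1$ has dimension $2^r$. The orbits form a basis of this quotient.

Formula \eqref{eq:central} gives \eqref{eq:chi}. As $S$ is invertible, \eqref{eq:chi} distinguishes the $\chi_\lambda$ from each other, which proves uniqueness. The condensate is constant on orbits because $\chi_\theta(g)=\qdim g=1$. Finally, $\chi_\theta$ is the character of $V\boxtimes g$, so by \eqref{eq:central} it sends a spinor module to minus its dimension.
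\end{proof}

We can now define the labels in Theorem~\ref{thm:main}. Write $I^c$ for the complement of $I$.

\begin{defn}
Let $\mathcal{S}_I$ be the set of simple summands $M$ of $\cF(W_I)$ with $\Hom(M\otimes\cF(W_{I^c}),\Sigma)\neq0$.
\end{defn}

\begin{lem}\label{lem:label}
Each $\mathcal{S}_I$ is non-empty and lies in a single orbit. This defines a bijection from subsets of $\{1,\dots,r\}$ to orbits.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:branch}(c), the space $\Hom(\cF(W_J)\otimes\cF(W_{I^c}),\Sigma)$ is non-zero exactly when $R$ is a summand of $W_J\otimes W_{I^c}$. This holds for $J=I$, since the tensor product is then a tilting module with highest weight $\rho$. So $\mathcal{S}_I$ is non-empty. For general $J$ it requires $\omega_J+\omega_{I^c}\geq\rho$ in the dominance order, that is, $\omega_J\geq\omega_I$.

Suppose that $M\in\mathcal{S}_I$ and $M'\in\mathcal{S}_J$ lie in the same orbit. As $g\otimes\Sigma\cong\Sigma$, we have $\Hom(M'\otimes\cF(W_{I^c}),\Sigma)\neq0$. Thus $\omega_J\geq\omega_I$, and by symmetry $I=J$. So the $2^r$ non-empty sets $\mathcal{S}_I$ meet pairwise disjoint sets of orbits. Since there are only $2^r$ orbits, the result follows.
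\end{proof}

We write $\ep_I$ for the condensate on the orbit labeled by $I$. This orbit has degree $\omega_I+Q$. The empty set labels the orbit of $\one$, and the full set labels the spinor modules. So
\begin{equation}\label{eq:ends}
\ep_\emptyset=1,\qquad\ep_{\{1,\dots,r\}}=-1.
\end{equation}

\section{The condensate in the two-color calculus}\label{sec:skein}

The goal of this section is to remove $\cC_A$ from the problem. Let $\Omega^I\in V\otimes V$ be obtained from $\Omega$ by multiplying its component in $V[-\beta]\otimes V[\beta]$ by $q^{2(\omega_I,\beta)}$, for every weight $\beta$. Thus $\Omega^\emptyset=\Omega$.

\begin{prop}\label{prop:functional}
The vectors $\Omega^I$ lie in $H$. For a suitable normalization of $\Omega$, there is a linear functional $t:H\to\mathbb{C}$ such that
\begin{enumerate}[(a)]
\item $t\circ c=-t$,
\item $t$ vanishes on $H\cap Y_+$, and
\item $t(\Omega^I)=\ep_I$ for every $I$.
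\end{enumerate}
\end{prop}

We first set up the calculus, and then obtain $t$ by evaluating against $\Sigma$.

\subsection{The two colors}

We suppress associators and the tensorator of $\cF$. By \eqref{eq:center}, the black strands $\cF(W)$ and the red strand $g$ have half-braidings. We write
\[\sigma_{W,M}:\cF(W)\otimes M\to M\otimes\cF(W),\qquad\xi_M:M\otimes g\to g\otimes M\]
for the half-braiding of $\cF(W)$ and the inverse half-braiding of $g$. Both are natural in $M\in\cC_A$. Fix an isomorphism $\ev:g\otimes g\to\one$. We have the relations
\begin{align*}
&\text{(Black)}\quad\sigma_{W,\cF(W')}=\cF(c_{W,W'}),&&\text{(Mixed)}\quad\sigma_{W,g}=\xi_{\cF(W)},\\
&\text{(Fermion)}\quad\xi_g=-1,&&(\mathbb{Z}_2)\quad\ev\otimes1_g=1_g\otimes\ev.
\end{align*}
The first two say that \eqref{eq:center} is braided on $\cC$ and that its two factors centralize each other. The last two hold in $\mathrm{SVec}$.

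By Theorem~\ref{thm:branch} and adjunction, $g$ occurs exactly once in $\cF(V)$. So up to scale there is one non-zero vertex
\[\psi:\cF(V)\to g.\]
For $\mathfrak{sl}_N$ this is the trivalent vertex of \cite{ES}, restricted to the adjoint summand of its two black legs. Its rotation is
\[\psi'=(\ev\otimes1)\circ(1_g\otimes\psi\otimes1)\circ(1_g\otimes\cF(\Omega)):g\to\cF(V).\]
This is non-zero, since $\ev$ and $\Omega$ are non-degenerate. As $g$ has multiplicity one, $\psi\circ\psi'\neq0$. We rescale $\Omega$ so that $\psi\circ\psi'=1_g$.

\begin{lem}\label{lem:anti}
We have $(\psi\otimes\psi)\circ\cF(c_{V,V})=-\psi\otimes\psi$.
\end{lem}
\begin{proof}
By (Black), naturality of $\sigma$, and (Mixed), the left side equals
\[(1\otimes\psi)\circ\sigma_{V,g}\circ(1\otimes\psi)=(1\otimes\psi)\circ\xi_{\cF(V)}\circ(1\otimes\psi).\]
By naturality of $\xi$ this is $\xi_g\circ(\psi\otimes\psi)$. Now apply (Fermion).
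\end{proof}

\begin{defn}
For $\Phi:W\to V\otimes V\otimes W$ in $\cC$, put
\[\widehat{\Phi}=\big((\ev\circ(\psi\otimes\psi))\otimes1\big)\circ\cF(\Phi)\in\End(\cF(W)).\]
\end{defn}

In other words, we turn both copies of $V$ red and join them. The condensate is a diagram of this form.

\begin{lem}\label{lem:O}
There is a natural endomorphism $\cO$ of the identity functor of $\cC_A$ which acts on each simple object $M$ by $\ep(M)$. On a free module it is given by $\cO_{\cF(W)}=\widehat{\Lambda}_W$, where
\[\Lambda_W=\big(1_V\otimes(c_{W,V}\circ c_{V,W})\big)\circ(\Omega\otimes1_W).\]
\end{lem}
\begin{proof}
Take $X=V\boxtimes g$, with underlying object $g\otimes\cF(V)$. Put $u=(1\otimes\psi')\circ\ev^{-1}$ and $u'=\ev\circ(1\otimes\psi)$, and let $\cO=\cO(X,u,u')$. As $u'\circ u=1$, Lemma~\ref{lem:chars} gives $\tr\cO_M=\chi_\theta(M)$. This is the first claim.

The half-braiding of $X$ is $(\xi_M^{-1}\otimes1)\circ(1\otimes\sigma_{V,M})$. Since $\ev$ is a morphism in the center, we have $(1\otimes\ev)\circ(\xi_M^{-1}\otimes1)=(\ev\otimes1)\circ(1\otimes\xi_M)$. Also, every endomorphism of $g\otimes M$ has the form $1_g\otimes f$, because $g$ is invertible. Together these give
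\[1_g\otimes\cO_M=\xi_M\circ(1\otimes\psi)\circ\sigma_{V,M}\circ(\psi'\otimes1).\]
For $M=\cF(W)$, the relations (Mixed) and (Black) and naturality of $\sigma$ give
\[\xi_M\circ(1\otimes\psi)=\sigma_{W,g}\circ(1\otimes\psi)=(\psi\otimes1)\circ\cF(c_{W,V}).\]
Hence $1_g\otimes\cO_{\cF(W)}=(\psi\otimes1)\circ\cF(c_{W,V}\circ c_{V,W})\circ(\psi'\otimes1)$. Substituting the definition of $\psi'$ and applying $(\mathbb{Z}_2)$ turns the right side into $1_g\otimes\widehat{\Lambda}_W$.
\end{proof}

\subsection{Evaluating against the spinors}

The space $\Hom(\cF(R),\Sigma)$ is non-zero, and $\End(\cF(R))$ acts on it by precomposition.

\begin{defn}
Let $y\in H$, and let $\Phi:R\to V\otimes V\otimes R$ be the map with $\langle\Phi\rangle=y$ given by \eqref{eq:H}. We define $t(y)$ to be the trace of $\widehat{\Phi}$ on $\Hom(\cF(R),\Sigma)$, divided by the dimension of this space.
\end{defn}

\begin{proof}[Proof of Proposition~\ref{prop:functional}]
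(a) We have $\langle(c\otimes1)\circ\Phi\rangle=c\langle\Phi\rangle$, so this follows from Lemma~\ref{lem:anti}.

(b) Suppose that $\langle\Phi\rangle\in Y_+$, and let $V_{>0}$ be the sum of the positive root spaces of $V$. The subspace $V_{>0}\otimes V$ is stable under $U_q^+$, so Lemma~\ref{lem:PRV} gives $\Phi(v)\in V_{>0}\otimes V\otimes R$. Let $\pi:V\otimes R\to R$ be any module map. Then $(1\otimes\pi)\Phi(v)\in V_{>0}\otimes R$, so the expectation value of $(1\otimes\pi)\circ\Phi$ is zero. By Lemma~\ref{lem:PRV},
\[(1\otimes\pi)\circ\Phi=0.\]

Now let $s:\cF(R)\to\Sigma$. The target of $\psi\otimes s:\cF(V\otimes R)\to g\otimes\Sigma$ is a sum of copies of $R$ as an object of $\cC$. By adjunction we can therefore write $\psi\otimes s=\sum_ks_k\circ\cF(\pi_k)$, with $s_k:\cF(R)\to g\otimes\Sigma$ and $\pi_k:V\otimes R\to R$. The $\pi_k$ lift to module maps. Then
\[s\circ\widehat{\Phi}=\sum_k(\ev\otimes1)\circ(\psi\otimes s_k)\circ\cF\big((1\otimes\pi_k)\circ\Phi\big)=0,\]
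and so $t(\langle\Phi\rangle)=0$.

(c) Let $a\in W_I$ and $a'\in W_{I^c}$ be highest weight vectors. Choose module maps $\iota:R\to W_I\otimes W_{I^c}$ and $p:W_I\otimes W_{I^c}\to R$ with $\iota(v)=a\otimes a'$ and $p\circ\iota=1$. Put
\[\Phi_I=(1_{V\otimes V}\otimes p)\circ(\Lambda_{W_I}\otimes1)\circ\iota .\]
For $x\in V[\beta]$, formula \eqref{eq:R} gives $c(x\otimes a)=q^{(\omega_I,\beta)}a\otimes x$. It also shows that the component of $c(a\otimes x)$ in $V\otimes a$ is $q^{(\omega_I,\beta)}x\otimes a$. Since $p$ preserves weights, we get $\langle\Phi_I\rangle=\Omega^I$. In particular $\Omega^I\in H$.

By Lemma~\ref{lem:O}, we have $\widehat{\Phi}_I=\cF(p)\circ(\cO_{\cF(W_I)}\otimes1)\circ\cF(\iota)$. Decompose $\cF(W_I)$ into simple objects $M$, and let $s:\cF(R)\to\Sigma$. The morphism $s\circ\cF(p)$ vanishes on $M\otimes\cF(W_{I^c})$ unless $M\in\mathcal{S}_I$. For such $M$ we have $\cO_M=\ep_I$, by Lemma~\ref{lem:label}. Hence $s\circ\widehat{\Phi}_I=\ep_I\,s$, and $t(\Omega^I)=\ep_I$.
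\end{proof}

\section{Solving the skein relation}\label{sec:solve}

In this section we show that conditions (a) and (b) of Proposition~\ref{prop:functional} determine the values $t(\Omega^I)$ up to a common scalar.

\begin{prop}\label{prop:solve}
Let $t:H\to\mathbb{C}$ be linear, with $t\circ c=-t$ and $t(H\cap Y_+)=0$. Then there are complex numbers $m_1',\dots,m_r'$ satisfying \eqref{eq:mass} such that
\[t(\Omega^I)=t(\Omega)-\sum_{i\in I}m_i'\qquad\text{for every }I.\]
\end{prop}
\begin{proof}
Extend $t$ to a functional on $(V\otimes V)[0]$ which vanishes on $Y_+$. The functional $t\circ(1+c)$ vanishes on $H$, which is the common kernel of the maps $E_i^2$. So there are functionals $\varphi_i$ on $(V\otimes V)[2\alpha_i]$ with
\begin{equation}\label{eq:master}
t(y)+t(cy)=\sum_i\varphi_i(E_i^2y)\qquad\text{for all }y\in(V\otimes V)[0].
\end{equation}
Put $b_i=q_i[2]_i\,\varphi_i(e_i\otimes e_i)$. For $x,x'\in V[0]$, the coproduct gives
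\begin{equation}\label{eq:E2}
\begin{aligned}
E_i^2(f_i\otimes e_i)&=[2]_i\,e_i\otimes e_i,\\
E_i^2(x\otimes x')&=q_i[2]_i\,n_i(x)n_i(x')\,e_i\otimes e_i,\\
E_i^2(e_i\otimes f_i)&=q_i^4[2]_i\,e_i\otimes e_i.
\end{aligned}
\end{equation}

\textbf{Step 1: Additivity.} By \eqref{eq:R} we have $cY_-\subseteq Y_+$. So for $y\in Y_-$, equation \eqref{eq:master} reads
\begin{equation}\label{eq:minus}
t(y)=\sum_i\varphi_i(E_i^2y).
\end{equation}

Let $y=y_++y_0+y_-$ be an element of $H$, and let $y_i$ be its coefficient of $f_i\otimes e_i$. We claim that
\[E_i^2y_-=[2]_i\,y_i\,e_i\otimes e_i.\]
If $\beta\neq\alpha_i$ is a positive root, then every root $-\beta+n\alpha_i$ is negative. So $E_i^2(y_--y_if_i\otimes e_i)$ is a sum of tensors whose first factor has negative weight. On the other hand, by \eqref{eq:E2}, the vector $E_i^2(y_++y_0+y_if_i\otimes e_i)$ is a sum of tensors whose first factor has positive weight. These two vectors add up to $E_i^2y=0$, so both vanish. This proves the claim. With \eqref{eq:minus} it gives
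\[t(y)=t(y_0)+\sum_iq_i^{-1}b_iy_i\qquad\text{for }y\in H.\]

For $y=\Omega^I$ we have $y_0=\Omega_0$. We also have $y_i=q_i^2w_i$ if $i\in I$, and $y_i=w_i$ otherwise. Therefore $t(\Omega^I)=t(\Omega)-\sum_{i\in I}m_i'$, where
\[m_i'=-(q_i-q_i^{-1})\,w_ib_i.\]

\textbf{Step 2: The vector $h_i\otimes h_i$.} By \eqref{eq:R} we have $c(h_i\otimes h_i)\in h_i\otimes h_i+Y_+$. So \eqref{eq:master}, \eqref{eq:E2} and Lemma~\ref{lem:adjoint}(a) give
\begin{equation}\label{eq:hh}
2\,t(h_i\otimes h_i)=[2]_i^2\,b_i+\sum_{j\sim i}n_{ji}^2\,b_j.
\end{equation}

\textbf{Step 3: The vector $e_i\otimes f_i$.} Suppose that $i$ is ordinary. For $j\neq i$, neither $\alpha_j-\alpha_i$ nor $\alpha_i+2\alpha_j$ is a root. Hence $E_jf_i=0$ and $E_j^2e_i=0$, so $E_j^2$ kills both $f_i\otimes e_i$ and $e_i\otimes f_i$. In particular \eqref{eq:minus} gives $t(f_i\otimes e_i)=q_i^{-1}b_i$. By \eqref{eq:R},
\[c(e_i\otimes f_i)\in q_i^{-2}f_i\otimes e_i+(q_i-q_i^{-1})\,h_i\otimes h_i+Y_+.\]
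Since $e_i\otimes f_i\in Y_+$, equation \eqref{eq:master} for this vector becomes
\[q_i^{-3}b_i+(q_i-q_i^{-1})\,t(h_i\otimes h_i)=q_i^3b_i.\]
Thus $t(h_i\otimes h_i)=[3]_i\,b_i$. We substitute this into \eqref{eq:hh} and use $2[3]_i-[2]_i^2=q_i^2+q_i^{-2}$ to get
\[(q_i^2+q_i^{-2})\,b_i=\sum_{j\sim i}n_{ji}^2\,b_j.\]

Finally, parts (c) and (b) of Lemma~\ref{lem:adjoint} give, for $j\sim i$,
\[(q_i-q_i^{-1})\,w_in_{ji}^2=(q_i-q_i^{-1})\,n_{ij}n_{ji}\,w_j=(q_j-q_j^{-1})\,w_j.\]
Multiplying the previous equation by $-(q_i-q_i^{-1})w_i$ therefore yields $(q_i^2+q_i^{-2})\,m_i'=\sum_{j\sim i}m_j'$. This is \eqref{eq:mass}.
\end{proof}

It remains to solve \eqref{eq:mass}.

\begin{lem}\label{lem:masses}
The solutions of \eqref{eq:mass} form a one dimensional space, spanned by a vector with positive entries. For the classical types this vector is as follows.
\[\begin{array}{c|c|l}
\g&h^\vee&\text{entry at the node }k\\\hline
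A_{N-1}&N&\sin(\pi k/h^\vee)\\
B_r&2r-1&2\sin(\pi k/h^\vee)\text{ for }k<r,\text{ and }1\text{ for }k=r\\
C_r&r+1&\sin(\pi k/2h^\vee)\\
D_r&2r-2&2\sin(\pi k/h^\vee)\text{ for }k\leq r-2,\text{ and }1\text{ for }k=r-1,r
\end{array}\]
\end{lem}
\begin{proof}
In types $A$, $D$ and $E$ every node is ordinary, and $2\cos(\pi/h^\vee)$ is the Perron--Frobenius eigenvalue of the Dynkin diagram. This gives the first claim.

In the other types the diagram is a path. The only node which is not ordinary is the long node $e$ on the multiple edge. Count the nodes from the short end of the path up to and including $e$. The equations at the short nodes say exactly that the $k$th entry is $x\sin(\pi k/Dh^\vee)$ for some scalar $x$. Now count from the long end up to and including $e$. The remaining equations say exactly that the $k$th entry is $x'\sin(\pi k/h^\vee)$ for some scalar $x'$. All of these sines are positive, because $k\leq r<h^\vee$. Matching the two values at $e$ fixes $x'/x>0$.

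The table is checked by substitution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:label} gives the labels and the degrees. By Propositions~\ref{prop:functional} and~\ref{prop:solve} we have $\ep_I=\ep_\emptyset-\sum_{i\in I}m_i'$, where $m'$ satisfies \eqref{eq:mass}. By \eqref{eq:ends} we have $\ep_\emptyset=1$ and $\sum_im_i'=2$. So $m'=m$ by Lemma~\ref{lem:masses}.
\end{proof}

\begin{ex}
For $\mathfrak{sl}_4$ the masses are $(2-\sqrt2,\ 2\sqrt2-2,\ 2-\sqrt2)$. The eight condensates are $\pm1$, $\pm(3-2\sqrt2)$, and $\pm(\sqrt2-1)$ with multiplicity two.

For $G_2$ the masses are proportional to $(1,\ 2\cos\frac{\pi}{12})$, so $m_1=0.682\ldots$. This can be checked directly. The free module on the seven dimensional representation is simple and has label $\{1\}$. By the Weyl character formula its dimension is $2+\sqrt6$, and $\chi_\theta$ takes the value $\sqrt2$ on it. Indeed $1-\sqrt2/(2+\sqrt6)=0.682\ldots$.
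\end{ex}

\section{String tensions}\label{sec:tension}

Write $m_I=\sum_{i\in I}m_i$. By Theorem~\ref{thm:main},
\[T(\zeta)=\min\{m_I:\omega_I\in\zeta\}.\]
As the masses are positive, $T(\zeta)=0$ only for $\zeta=0$.

\subsection{The mass deformation}

\begin{proof}[Proof of Theorem~\ref{thm:sine}]
Let $\omega_i$ be minuscule. We must show that $m_I\geq m_i$ whenever $\omega_I\in\omega_i+Q$. Such a set $I$ is non-empty. We use Lemma~\ref{lem:masses} in each type with $P\neq Q$.

In type $A_{N-1}$, we have $\sum_{k=1}^{N-1}\sin(\pi k/N)=\cot(\pi/2N)$. Hence $m_k=2\tan(\pi/2N)\sin(\pi k/N)$. The condition on $I$ is that $\sum_{k\in I}k\equiv i\pmod N$, and the claim follows from $|\sin(x+y)|\leq|\sin x|+|\sin y|$.

In type $B_r$, the set $I$ must contain $i=r$, since the other fundamental weights lie in $Q$.

In type $D_r$, a spinor class forces $I$ to contain one of the last two nodes, and these have equal masses. For the vector class, $I$ contains either a node $k\leq r-2$ or both of the last two nodes. The table gives $m_1\leq m_k$ and $m_1\leq2m_r$.

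In types $C_r$, $E_6$ and $E_7$, the minuscule nodes have the smallest mass of all. For $C_r$ this is visible in the table. For $E_6$ and $E_7$, consider an arm on which the branch node is the $n$th node from the end. The $k$th node has $\sin(\pi k/h^\vee)/\sin(\pi n/h^\vee)$ times the mass of the branch node. Since $n\leq4<h^\vee/2$, this is smallest at the end of a longest arm, and these ends are the minuscule nodes.
\end{proof}

\begin{remark}
Reversing the sign of the fermion mass replaces $\ep$ by $-\ep$. Since $\ep_{I^c}=-\ep_I$, the true vacuum then has degree $\rho+Q$, and the lowest energy in degree $\rho-\zeta$ is $T(\zeta)$. So the tensions measured from the true vacuum are the same for both signs.
\end{remark}

\subsection{The quartic deformation}

We now assume $r\geq2$. The quartic condensate turns out to be a function of $\ep$.

\begin{lem}\label{lem:square}
We have $\delta>1$, and $\kappa(M)=\dfrac{\delta\,\ep(M)^2-1}{\delta-1}$ for every simple $M$.
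\end{lem}
\begin{proof}
With $X$, $u$ and $u'$ as in the proof of Lemma~\ref{lem:O}, we have
\[\cO_M^2=\cO(X\otimes X,u\otimes u,u'\otimes u')_M.\]
Decompose $X\otimes X\cong(V\otimes V)\boxtimes\one$ into simple objects of the center. This expresses $\ep^2$ as a linear combination of the functions $\ep_\lambda$, where $V_\lambda$ is a summand of both $A$ and $V\otimes V$. Such a weight $\lambda=\lambda(\mathfrak{a})$ is dominant and at most $2\theta$. So
\[(\lambda,\lambda+2\rho)\leq(2\theta,2\theta+2\rho)=(2+2/h^\vee)(\theta,\theta+2\rho).\]
By Theorem~\ref{thm:branch}, the even number $\dim\mathfrak{a}$ is $0$ or $2$. Thus $\lambda$ is $0$, $\nu$ or the dual weight $\nu^*$.

Uniqueness in Lemma~\ref{lem:chars} shows that $\ep_0=1$ and $\ep_{\nu^*}=\overline{\ep_\nu}$. Replacing $M$ by $M^*$ conjugates $\ep_\nu$, and fixes the real function $\ep$. Averaging over $M$ and $M^*$ therefore gives $\ep^2=p_0+p_1\kappa$ for constants $p_0$ and $p_1$.

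Evaluating at $\one$ gives $p_0+p_1=1$. Next we multiply by $(\qdim M)^2$ and sum over all simple $M$. The term with $\kappa$ vanishes by orthogonality of characters, while the left side becomes $\dim\cC_A/\delta$ by Theorem~\ref{thm:Ostrik}. So $p_0=1/\delta$. Finally $\ep^2$ is not constant, because $0<m_1<2$. Hence $\delta\neq1$, and so $\delta>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
By Lemma~\ref{lem:square} and Theorem~\ref{thm:main}, an object $M$ with label $I$ satisfies
\begin{equation}\label{eq:kappa}
1-\kappa(M)=\frac{\delta}{\delta-1}\,(1-\ep_I^2)=\frac{\delta}{\delta-1}\,m_I\,m_{I^c}.
\end{equation}

(a) Suppose that $L$ preserves $\kappa$, and let $M$ be a simple summand of the left module $L=L\otimes_A\one$. Then $\kappa(M)=\kappa(\one)=1$. By \eqref{eq:kappa} the label of $M$ is empty or full. So $\deg L=\deg M$ is $0$ or $\rho+Q$.

(b) Since $m_I+m_{I^c}=2$, we have $m_Im_{I^c}=x(2-x)$ with $x=\min\{m_I,m_{I^c}\}\in[0,1]$. This is an increasing function of $x$. As $I$ runs over the labels of degree $\zeta$, its complement runs over the labels of degree $\rho-\zeta$. So the smallest value of $x$ is $\tau$.

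(c) Write $N=2n+1$. Let $I$ contain exactly one of $k$ and $N-k$ for each $k=1,\dots,n$. As $m_k=m_{N-k}$, we get $m_I=1$ and $\ep_I=0$. So $\kappa$ takes its smallest possible value at $I$. The degree of $I$ is $\sum_{k=1}^n\pm k$ modulo $N$, and the signs are arbitrary. These sums are the numbers $\binom{n+1}{2}-2j$ for $0\leq j\leq\binom{n+1}{2}$. When $n\geq3$ we have $\binom{n+1}{2}\geq N-1$. As $N$ is odd, every residue occurs.
\end{proof}

\end{document}
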